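# Sequentially Worst-Case Learning without a Last Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Libgober and Mu study a seller who cannot commit to future prices and who expects the buyer's information to be the worst possible in every period. Their characterization of equilibrium needs a last period of trade, or else deterministic prices and a condition on the prior called threshold-ratio monotonicity. I characterize the equilibria with threshold signals for every prior and every horizon. With unrestricted signals, threshold-ratio monotonicity makes every equilibrium myopic. For no-gap priors with a continuous positive density, the condition is also necessary. When it fails, a patient seller can escape the Coase conjecture even with a small gap. I also give an exact test for the safety of a price path. For any prior, every equilibrium pricing strategy secures half of its profit against arbitrary learning, and the factor one half is optimal.

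## 1. Introduction

A buyer who turns down an offer may be waiting for a lower price, or she may be waiting to find out what the good is worth to her. Li, Libgober and Mu (2022), henceforth Li et al., model a seller who does not know how she learns. In each period an adversary, Nature, chooses her information so as to minimize the seller's continuation profit. Their main theorem says that the second motive for delay then disappears. Nature behaves *myopically*, holding back as many buyers as it can today, and future information is worthless to the buyer.

Their argument starts in the last period of trade and works backward. With an infinite horizon, they obtain a last period from three assumptions: a gap between cost and the lowest value, a Lipschitz condition, and a monotonicity refinement. Without a gap, they assume deterministic prices and a *threshold-ratio monotone* prior. The same condition underlies their second theorem, which says that the equilibrium price path is *safe*: no learning process at all lowers its profit.

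This paper asks which of these assumptions are needed.

### 1.1 Approach

I replace discounting by a random deadline, which reduces any pricing strategy to a single random price. The buyer's incentives then give one family of inequalities, and Nature's give another. The positive results come from weighting these inequalities, so they need neither backward induction nor deterministic prices. The negative results are explicit equilibria in which Nature tells waiting buyers more than that they should wait.

### 1.2 Results

1. **Threshold equilibria.** For every prior, discount factor and horizon, equilibria with threshold signals are myopic. Their outcomes are exactly those of a bargaining game with known values (Theorem 1).
2. **All equilibria.** Under threshold-ratio monotonicity, every equilibrium is myopic and safe, with no refinement. For no-gap priors with a continuous positive density, the converse holds. The counterexamples survive a small gap, so the monotonicity refinement of Li et al. cannot simply be dropped (Theorem 2).
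3. **Safety.** A price path secures its myopic profit if and only if the threshold ratio is monotone at the cutoffs the path uses (Theorem 3). For every prior, the seller secures at least half of his equilibrium profit, and this bound is sharp (Theorem 4).

I also correct one claim. With unrestricted signals, the equilibrium *price path* need not be unique, even with three periods and a uniform prior (Proposition 1).

### 1.3 Message

If a waiting buyer learns only that her value is below a threshold, the reduction to classical bargaining is fully general. With richer signals, Nature can keep delivering valuable information because the buyer expects it to deliver more later. Threshold-ratio monotonicity, introduced as a sufficient condition for safety, is what rules this out.

### 1.4 Relevant Literature

The model, myopic thresholds, safety and threshold-ratio monotonicity are due to Li et al. I follow the numbering of their three-author version. An earlier version, by Libgober and Mu, states the equivalence with a known-values game in the gap case. The pressed distribution comes from Libgober and Mu (2021), who treat a seller with commitment. The known-values game is that of Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986). Punishing the seller with a stationary equilibrium is the device of Ausubel and Deneckere (1989).

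The running minimum in Lemma 1 is a form of Weber's (1992) prevailing charge and of the representation of Bank and El Karoui (2004). Monotone multipliers on obedience constraints appear in Koh, Sanguanmoo and Zhong (2024). Koh and Sanguanmoo (2022) show, in another stopping problem, that interim information can substitute for a designer's commitment.

## 2. Model

### 2.1 Environment

A seller (he) offers one object to a buyer (she) at dates $t=1,\dots,T\le\infty$. Both discount by $\delta\in(0,1)$. Her value $v$ has distribution $F$, with mean $m$, density $f$ and support $[\underline v,\overline v]\subset\mathbb R_+$. Neither party observes $v$. There is a *gap* if $\underline v>0$.

### 2.2 Actions and Equilibrium

At date $t$ the seller posts a price $p_t\geq0$. His strategy $\sigma$ may be random and depends only on past prices. Nature, knowing $p^t=(p_1,\dots,p_t)$ and all past experiments and signals, then chooses an experiment about $v$. The buyer sees the experiment and its signal, and either buys or waits. The seller sees neither the experiment nor the signal.

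In an *equilibrium*, the seller and the buyer are sequentially rational, and Nature minimizes continuation profit at each of its nodes. Beliefs follow Bayes' rule where possible, and the buyer's belief about $v$ responds only to signals. This is Definition 1 of Li et al.

### 2.3 Cutoffs and Pressed Values

Fix $\sigma$. Let $u_t(x)$ be the optimal payoff, given $p^t$, of a buyer who knows that her value is $x$, with $u_{T+1}=0$. The *cutoff* $w_t$ is the unique solution of
$$w_t-p_t=\delta\,\mathbb E[u_{t+1}(w_t)\mid p^t].$$
Such a buyer purchases if $x>w_t$ and waits if $x<w_t$.

For $z\in(\underline v,m)$, define $y(z)$ by $\mathbb E[v\mid v\le y(z)]=z$. Set $y(z)=\underline v$ for $z\le\underline v$ and $y(z)=\overline v$ for $z\ge m$. The *pressed distribution* is $G(z)=F(y(z))$.

An outcome is *myopic* if the buyer almost surely purchases at the first date with $v>y(w_t)$. Write $M(\sigma)$ for the resulting profit. The prior is *threshold-ratio monotone* if $y(z)/z$ is nondecreasing on $(\underline v,m)$.

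The *known-values game for $H$* is the same game without Nature, in which the buyer knows her value and that value has distribution $H$.

## 3. Solution of the Main Model

### 3.1 Threshold Equilibria at Any Horizon

**Definition.** An equilibrium is a *threshold equilibrium* if the following holds after every price history, as long as Nature and the buyer have not deviated. There is a number $q_t=q_t(p^t)$ such that the buyer remains after date $t$ exactly when $F(v)\le q_t$, and this is all that a remaining buyer knows about $v$.

The definition does not restrict where the thresholds lie. In particular, it allows a buyer to wait because she expects to learn.

**Theorem 1.** *Let $F$, $\delta$ and $T\le\infty$ be arbitrary.*

*(a) Every threshold equilibrium is myopic after every price history.*

*(b) Threshold equilibria generate exactly the same distributions of offers and purchase dates as the equilibria of the known-values game for $G$.*

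Li et al. use their monotonicity refinement to reduce to threshold signals. They then use the gap and the Lipschitz condition to find a last period. Theorem 1 shows that this second step is unnecessary.

To see why, suppose Nature holds back extra buyers today by promising information later. The promise must be valuable enough to the buyer, and Nature must be willing to keep it. The proof weights these two requirements so that they sum to a quantity which convexity makes negative, unless every threshold is myopic.

### 3.2 Richer Signals with $T=3$ and Uniform Values

Part (b) needs some restriction on signals, even in a finite horizon.

**Proposition 1.** *Let $T=3$ and $F=U[0,2]$. For every $\delta$ there is a continuum of equilibria with deterministic price paths and distinct profits.*

In these equilibria, Nature gives waiting buyers an extra signal at date 1. The signal changes no purchase on the equilibrium path. It does change how the last price would respond to a deviation at date 2, and so it changes the optimal price at date 2.

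The uniqueness assertion in Theorem 1 of Li et al. therefore needs a qualification. Their Lemma 3 removes extra signals by postponing them. After a deviation by the seller, however, Nature need not be willing to deliver the postponed signal. Their description of the buyer's behavior is not contradicted, since the outcomes in Proposition 1 are myopic.

### 3.3 All Equilibria

With an infinite horizon, myopia itself can fail.

**Theorem 2.**

*(a) If $F$ is threshold-ratio monotone, then for every $\delta$ and $T\le\infty$, every equilibrium has a myopic outcome and a safe pricing strategy.*

*(b) Suppose that $T=\infty$, $\underline v=0$, $f$ is continuous and positive on $(0,\overline v)$, and $F$ is not threshold-ratio monotone. Then there is $b>0$ with the following property. For each $a\in[0,b/8]$ and all $\delta$ close to $1$, the game with prior $F(\cdot\mid v\ge a)$ has an equilibrium that is not myopic, is not safe, and yields profit at least $b/3$.*

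Safety is defined in Section 4. Part (a) removes the restriction to deterministic equilibria from Proposition 5 of Li et al. Taking $a=0$ in part (b) gives an exact characterization.

**Corollary 1.** *Let $\underline v=0$ and let $f$ be continuous and positive on $(0,\overline v)$. The following are equivalent:*

- *$F$ is threshold-ratio monotone;*
- *every equilibrium has a myopic outcome, for all $\delta$ and $T$;*
- *every equilibrium is safe, for all $\delta$ and $T$.*

For $a>0$, the prior in part (b) has a gap and satisfies the Lipschitz condition in Proposition 1 of Li et al. Yet profit stays above $b/3>a$ as $\delta\to1$, so the Coase conjecture fails.

The construction has three ingredients.

- **Revelation.** Nature reveals the values of some low-value buyers. Where the threshold ratio decreases, the prospect of this revelation induces more delay today than the revelation costs Nature tomorrow. A tiny distant promise therefore supports a substantial current one.
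- **No last promise.** An infinite sequence of cycles, on ever smaller groups of buyers, backs each promise with a later one.
- **Discipline for the seller.** A small group of very low values is gradually pooled with purchasers. If the seller deviates, this group stays in the market and prices fall.

## 4. Safe Solutions

The *guarantee* $\underline M(\sigma)$ is the infimum of the profit from $\sigma$ over all learning processes and all optimal buyer responses. An equilibrium pricing strategy is *safe* if, at almost every on-path history, continuation profit equals the continuation guarantee, with past signals held fixed.

**Theorem 3.**

*(a) Let $\sigma$ be a deterministic price path. Then $\underline M(\sigma)=M(\sigma)$ if and only if $y(z)/z$ is nondecreasing on the set*
$$\Big\{\min_{s\le t}w_s:\ t\le T\Big\}\cap(\underline v,m).$$

*(b) For $T\ge2$, the equality $\underline M(\sigma)=M(\sigma)$ holds for all pricing strategies, including random ones, if and only if $F$ is threshold-ratio monotone.*

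Truncating the prior from above does not change $y$ at lower cutoffs. Hence a threshold equilibrium with deterministic prices after date 1 is safe exactly when its price path almost surely passes the test in (a). When the test fails, the loss is still bounded.

**Theorem 4.** *For every $F$, $\delta$, $T$ and $\sigma$,*
$$\underline M(\sigma)\ge\tfrac12 M(\sigma).$$
*The pricing strategy of any equilibrium guarantees at least half of the equilibrium profit. No larger constant is valid, even for threshold equilibria with deterministic price paths.*

## 5. Conclusion

Myopic learning does not depend on there being a last period. It holds for all priors under threshold signals, and for all signals under threshold-ratio monotonicity. Without either restriction it can fail.

Two questions are left open. Theorem 2(b) covers small gaps, but it does not classify all priors with a gap. And the examples showing that one half is optimal have an infinite horizon and no gap, so finite-horizon equilibria may admit a better constant.

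## References

Ausubel, L. M., and R. J. Deneckere (1989). Reputation in bargaining and durable goods monopoly. *Econometrica* 57, 511–531.

Bank, P., and N. El Karoui (2004). A stochastic representation theorem with applications to optimization and obstacle problems. *Annals of Probability* 32, 1030–1067.

Fudenberg, D., D. Levine, and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. Roth (ed.), *Game-Theoretic Models of Bargaining*. Cambridge University Press.

Gul, F., H. Sonnenschein, and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. *Journal of Economic Theory* 39, 155–190.

Koh, A., and S. Sanguanmoo (2022). Attention capture. arXiv:2209.05570.

Koh, A., S. Sanguanmoo, and W. Zhong (2024). Persuasion and optimal stopping. arXiv:2406.12278.

Li, Z., J. Libgober, and X. Mu (2022). Sequentially optimal pricing under informational robustness. arXiv:2202.04616. Earlier version by Libgober and Mu: Coasian dynamics under informational robustness.

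Libgober, J., and X. Mu (2021). Informational robustness in intertemporal pricing. *Review of Economic Studies* 88, 1224–1252.

Weber, R. (1992). On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2, 1024–1033.

## Appendix A. Proofs

I write $\mathbb E[X;A]$ for $\mathbb E[X\mathbf 1_A]$. The buyer never pays more than $\overline v$, so the one-shot deviation principle applies to her and to Nature. The seller observes only prices. The whole price sequence can therefore be drawn independently of $v$, and given $p^t$, later prices are independent of everything the buyer has seen.

### A.1 Preliminaries

Let $K\le T$ be an independent random date with $\mathbb P(K\ge t)=\delta^{t-1}$ for $t\leq T$. On $\{K\ge t\}$ put $Z_t=\min_{t\le s\le K}w_s$, and let $Z=Z_1$.

**Lemma 1.** *We have $u_t(x)=\mathbb E[(x-Z_t)^+\mid p^t,K\ge t]$ and $p_t=\mathbb E[Z_t\mid p^t,K\ge t]$. Under any learning process, if $\tau$ is an optimal purchase date, then*
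$$\text{profit}=\mathbb E[Z_\tau;\tau\le K]\ \ge\ \mathbb E[Z;\tau\le K],\tag{1}$$
$$\mathbb E[v-Z;\ \tau>K,\ Z\le x]\le0\quad\text{for every }x.\tag{2}$$

*Proof.* By the definition of $w_t$,
$$u_t(x)=(x-w_t)^++\delta\,\mathbb E[u_{t+1}(x\wedge w_t)\mid p^t].$$
The proposed formula obeys the same recursion, because $(x-w\wedge z)^+=(x-w)^++(x\wedge w-z)^+$. Both solutions lie in $[0,x]$, so iterating shows that they agree. Taking $x=w_t$ gives the formula for $p_t$.

The formula for $p_t$ gives (1), and shows that the buyer's payoff is $\mathbb E[v-Z_\tau;\tau\le K]$. Let $s$ be the first date with $w_s\le x$. Then $\{s\le K\}=\{Z\le x\}$, and $Z_s=Z$ on this event. Compare $\tau$ with $\tau\wedge s$ and use $Z_\tau\ge Z$. This gives
$$0\le\mathbb E\big[(v-Z)(\mathbf 1_{\tau\le K}-\mathbf 1_{s\le K});\ \tau>s\big]=-\mathbb E[v-Z;\ s\le K<\tau].\qquad\blacksquare$$

Myopic purchases occur only when the cutoff reaches a new low, so that $Z_\tau=Z$. Therefore
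$$M(\sigma)=\mathbb E[Z(1-G(Z))].$$

An inequality such as (2) remains valid when $\mathbf 1_{Z\le x}$ is replaced by $\varphi(Z)$, for any bounded nonincreasing $\varphi\ge0$ with bounded support. To see this, integrate over the level sets of $\varphi$. I call this *weighting* by $\varphi$.

**Lemma 2.** *In any equilibrium, at a node of Nature where the buyer's posterior is $F$ or a truncation of $F$ from above, continuation profit is at most the myopic profit for that posterior.*

*Proof.* Relabel the date as $1$ and the posterior as $F$. Let $y_\epsilon(z)=(1-\epsilon)y(z)+\epsilon z$ on $(\underline v,m]$, and $y_\epsilon=y$ elsewhere. Let Nature reveal $v$ as soon as $v>y_\epsilon(\min_{s\le t}w_s)$, and say nothing else.

A newly informed buyer has $v>w_t$ and must buy. An uninformed buyer has mean below $w_t$. She must wait whatever she expects to learn, because she can ignore future signals. Nature can thus hold profit to $\mathbb E[Z(1-F(y_\epsilon(Z)))]$. Let $\epsilon\to0$. $\blacksquare$

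Now take an arbitrary posterior, with quantile function $Q$. Write $v=Q(U)$ with $U$ uniform, let $g(u)=u^{-1}\int_0^uQ$, and call $\omega=g(U)$ the *pressed value*. The function $g$ is continuous. It is strictly increasing except possibly on an initial interval, where it equals the lowest value. Under $F$, the distribution of $\omega$ is $G$.

In the *myopic profile*, Nature announces whether $\omega\ge w_t$. The buyer purchases if her mean exceeds $w_t$ or if she is certain that $v=w_t$, and otherwise she waits.

**Lemma 3.** *For every $\sigma$ and every posterior, the myopic profile is sequentially rational for Nature and the buyer. Purchase occurs at the first date with $\omega\ge w_t$.*

*Proof.* The buyer purchases after the high signal and waits after the low one. The low signal truncates $U$ and leaves pressed values unchanged. This proves the last claim.

Let $\bar m$ be the posterior mean. For every $z$ we have $\mathbb E[v-z;\omega\ge z]=(\bar m-z)^+$. By Lemma 1, the buyer's payoff from any node of Nature is $u_t(\bar m)$. Future information is thus worthless, and her rule is optimal.

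Suppose Nature deviates once, and let $\omega'$ be the pressed value under the resulting posterior. A waiting buyer has $\omega'<w_t$ almost surely. Let $\pi(z)$ be the probability that the buyer waits and $\omega'<z$. Profit is the expectation of $Z_t(1-\pi(Z_t))$.

On the event defining $\pi(z)$, the mean of $v$ is at most $z$. So $g(\pi(z))\le z$ whenever $\pi(z)>0$. Also, $\pi(z)=0$ if $z$ is at most the lowest value. Hence $\pi(z)\le\mathbb P(\omega<z)$, and the deviation does not lower profit. $\blacksquare$

### A.2 Proof of Theorem 1

Fix a node of Nature, after any price history, at which Nature and the buyer have not deviated and a positive mass remains. Relabel the date as $1$ and the posterior as $F$. Write $q=q_K$, $q_0=1$ and $W(u)=\int_0^uF^{-1}$.

**Step 1. The buyer's inequalities.** In a threshold equilibrium, (2) reads
$$\mathbb E[Zq-W(q);\ Z\le x]\ge0\quad\text{for every }x.\tag{3}$$

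**Step 2. Nature's inequalities.** I claim that
$$\mathbb E[Z(q-G(Z));\ Z\le x]\ge0\quad\text{for every }x.\tag{4}$$
Let $s$ be the first date at which $w_s\le x$ or $q_s<G(x)$. Then $q_{s-1}\ge G(x)$. Bound continuation profit at $s$ from below by (1) and from above by Lemma 2:
$$\mathbb E[Z_s(q_{s-1}-q);\ s\le K]\le\mathbb E[Z_s(q_{s-1}-G(Z_s))^+;\ s\le K].$$
Equivalently,
$$\mathbb E\big[Z_s\big(q-G(Z_s)\wedge q_{s-1}\big);\ s\le K\big]\ge0.$$
The event $\{s\le K,\ Z_s\le x\}$ equals $\{Z\le x\}$, and on it the integrand is $Z(q-G(Z))$. On the rest of $\{s\le K\}$ we have $w_s\geq Z_s>x$. There $q\le q_s<G(x)\le G(Z_s)\wedge q_{s-1}$, so the integrand is negative. Dropping that part gives (4).

**Step 3. Combining the inequalities.** Since $W(u)>\underline v u$ for $u>0$, inequality (3) at $x=\underline v$ gives $q=0=G(Z)$ on $\{Z\le\underline v\}$.

Next let $D=\{\underline v<Z\le m\}$, and define
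$$I(z)=G(z)(y(z)-z)=\int(y(z)-v)^+\,dF.$$
Both $I(z)$ and $zG(z)$ are positive and increasing on $(\underline v,m]$. On $D$ put
$$X=\frac{Zq-W(q)}{I(Z)},\qquad Y=\frac{q}{G(Z)}-1.$$
The function $W$ is strictly convex, with value $zG(z)$ and slope $y(z)$ at $G(z)$. Its tangent inequality gives
$$X\le-Y\le1,$$
and the first inequality is strict unless $q=G(Z)$.

Weight (3) by the function equal to $n$ on $[0,\underline v]$, to $\min\{n,1/I(z)\}$ on $(\underline v,m]$, and to zero above $m$. Let $n\to\infty$. Since $X\le1$, monotone convergence shows that $X$ is integrable on $D$ and that $\mathbb E[X;D]\ge0$.

Then $Y$ is integrable too, because $-1\le Y\le-X$. Weighting (4) in the same way, with $zG(z)$ in place of $I(z)$, gives $\mathbb E[Y;D]\ge0$. As $X+Y\le0$, it follows that $q=G(Z)$ almost surely on $D$.

Finally, (4) for $x>m$ now forces $q=1=G(Z)$ on $\{Z>m\}$. Since $\mathbb P(K=1)>0$, we get $q_1=G(w_1)$. The node was arbitrary, so (a) follows.

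**Step 4. Equivalence.** By (a), every continuation strategy earns the seller what it earns in the known-values game for $G$. So $\sigma$ is optimal in that game wherever a positive mass remains.

Play after the market has cleared is immaterial. Clearing requires $p_t\le w_t\le\underline v$. We may therefore let the seller afterwards believe that the buyer knows her value to be $\underline v$, and charge $\underline v$ forever. This preserves all earlier incentives and yields a known-values equilibrium.

Conversely, normalize any known-values equilibrium in this way and pair its pricing strategy with the myopic profile. By Lemma 3, the result is a threshold equilibrium. $\blacksquare$

### A.3 Profit Guarantees

Define $c(z)=z/(y(z)-z)$ on $(\underline v,m)$. Set $c=\infty$ on $[0,\underline v]$ and $c=0$ on $[m,\infty)$. Threshold-ratio monotonicity says that $c$ is nonincreasing. Let
$$L(z,\lambda)=\int\min\{z,\lambda(v-z)\}\,dF(v),$$
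with $L(z,\infty)=z$ for $z\le\underline v$. The function $L$ is concave in each argument, and
$$L(z,0)=L(0,\lambda)=0,\qquad L(z,c(z))=z(1-G(z)).$$

Let $\varphi$ be nonincreasing, infinite on $[0,\underline v]$, finite above $\underline v$, and zero on $[m,\infty)$. Suppose that $L(Z,\varphi(Z))\ge0$ almost surely. Weight (2) by $\varphi_n=\varphi\wedge n$ and combine it with (1):
$$\text{profit}\ge\mathbb E\big[Z\mathbf 1_{\tau\le K}+\varphi_n(Z)(v-Z)\mathbf 1_{\tau>K}\big]\ge\mathbb E\,L(Z,\varphi_n(Z)).\tag{5}$$
The last integrand is nonnegative by concavity. Fatou's lemma gives
$$\underline M(\sigma)\ge\mathbb E\,L(Z,\varphi(Z)).\tag{6}$$

**Proof of Theorem 3.**

**Step 1. Sufficiency.** For (b), take $\varphi=c$ in (6). For (a) and $z>\underline v$, let $\varphi(z)$ be the supremum of $c(z')$ over the possible values $z'\ge z$ of $Z$, with $\sup\emptyset=0$. The hypothesis gives $\varphi(Z)=c(Z)$. In both cases (6) gives $\underline M\ge M$, and the reverse inequality always holds.

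**Step 2. Necessity.** Let $z_1>z_2>\cdots$ be the values of $Z$, with probabilities $\nu_l>0$. Suppose that $i<j$, that $z_i,z_j\in(\underline v,m)$, and that $c(z_i)>c(z_j)$.

While the lowest cutoff so far is $z_l$, tell a remaining buyer whether $F(v)\le q_l$. Put $e_l=\nu_l(W(q_l)-z_lq_l)$. Start from $q_l=G(z_l)$, for which every $e_l\le0$ and $e_i=e_j=0$. Raise $q_i$ and lower $q_j$ until $e_i=\epsilon$ and $e_j=-\epsilon$. For small $\epsilon$ the thresholds stay ordered, and a buyer who gets the high signal purchases.

By Lemma 1, a waiting buyer's gain from purchasing at once is at most a positive multiple of a convex combination of two consecutive tail sums $\sum_{l'\ge l}e_{l'}$. These sums are nonpositive, so waiting is optimal. Profit changes by $\epsilon(c(z_j)-c(z_i))+o(\epsilon)<0$. This proves (a).

For (b), apply (a) to a path whose two cutoff levels violate monotonicity. $\blacksquare$

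**Proof of Theorem 2(a).** By Lemma 2 and Theorem 3(b), equilibrium profit equals $M(\sigma)$. With $\varphi=c$, the slack in the second inequality of (5) must therefore tend to zero.

On $\{Z>\underline v\}$, Fatou's lemma shows that the minimum in the definition of $L$ is almost surely selected. That is, $\tau\le K$ exactly when $v>y(Z)$. On $\{Z\le\underline v\}$, the same conclusion follows from (2). Since $K$ is independent and takes every date with positive probability, the outcome is myopic.

At an on-path history, the remaining values thus follow a truncation of $F$, which is again threshold-ratio monotone. Any past information can be counted as part of the next signal. Theorem 3(b), applied to the truncation, gives safety. $\blacksquare$

**Proof of the bound in Theorem 4.** Let $\hat c(z)=\sup_{z'\ge z}c(z')$, which is finite for $z>\underline v$. Fix $z\in(\underline v,m)$.

For $z'\ge z$, the concave function $L(\cdot,c(z'))$ is nonnegative at $0$ and at $z'$, and hence at $z$. By continuity, $L(z,\hat c(z))\ge0$.

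So $L(z,\cdot)$ is concave and nonnegative on $[0,\hat c(z)]$, and it takes the value $z(1-G(z))$ in that interval. At the midpoint it is at least half as large. Taking $\varphi=\hat c/2$ in (6) gives $\underline M\ge M/2$. By Lemma 2, equilibrium profit is at most $M$. $\blacksquare$

### A.4 Constructing Equilibria

I use two published facts about the infinite-horizon known-values game for an atomless distribution $H$ with bounded support. An equilibrium is *stationary* if acceptance depends only on the buyer's value and the current price.

- **(E)** A stationary equilibrium exists (Ausubel and Deneckere 1989, Theorem 4.2).
- **(C)** For fixed $H$, as $\delta\to1$, the first price in stationary equilibria converges to the lowest value, and hence so does profit (Gul, Sonnenschein and Wilson 1986, Theorem 3).

A *plan* consists of deterministic nonincreasing cutoffs $w_t$, the prices $p_t=\mathbb E[w_K\mid K\ge t]$, and signals and purchase instructions along these prices. A positive mass must remain at the start of every date. Let $H_t$ be the distribution of pressed values among those buyers, each computed from her own posterior. In all the plans below, $H_t$ is atomless.

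**Lemma 4.** *A plan is an equilibrium outcome if the following hold at every date.*

- **(P1)** *A buyer told to purchase has mean at least $w_t$. A buyer told to wait weakly prefers following the plan to purchasing now.*
- **(P2)** *At each node of Nature, continuation profit is at most the myopic profit for the current posterior.*
- **(P3)** *The remaining known-values game for $H_t$ has an equilibrium whose profit is at most the plan's continuation profit per remaining buyer.*

*Proof.* After any departure from the plan, Nature and the buyer switch to the myopic profile, which is sequentially rational by Lemma 3. If the seller first deviates at date $t$, he continues as the equilibrium in (P3) prescribes after that price. Play after clearing is normalized as in Step 4 of Section A.2.

After a seller's deviation, Lemma 3 shows that he faces the known-values game for $H_t$. His continuation is therefore optimal, and (P3) deters the deviation. A deviation by Nature yields at least the myopic profit, so (P2) deters it. A buyer who refuses to purchase receives no valuable information afterwards, so (P1) covers her one-shot deviations. $\blacksquare$

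The next lemma quantifies the familiar argument that a stationary seller could skip a period.

**Lemma 5.** *Let $H$ be atomless on $[A,B]$, with $A>0$ and $H(C)\ge d>0$ for some $C<B$. Put $n=\log(1/d)/\log(1+A/B)$. Every stationary equilibrium has profit at most $B-\delta^n(B-C)$.*

*Proof.* Let $R(q)$ be the seller's unnormalized value when the lowest mass $q$ remains. As usual, he can clear the market at price $A$, so $R(q)\ge Aq$. A period without sales would give $R=\delta R$. Hence each on-path price sells, and prices fall.

Suppose $q_t>0$. The seller does not gain by charging $p_{t+1}$ one date early, so
$$(p_t-p_{t+1})(q_{t-1}-q_t)\ge(1-\delta)R(q_t)\ge(1-\delta)Aq_t.$$
Some buyer accepts $p_t$, so $p_t-\mathbb E[p_{t+1}\mid p^t]\le(1-\delta)B$. Together these give $q_t\le q_{t-1}/(1+A/B)$.

By date $\lfloor n\rfloor+1$, a buyer with value at most $C$ has therefore purchased, and the price is at most $C$. A buyer who purchases at date 1 could wait for that price. Hence $p_1\le B-\delta^n(B-C)$, and profit is at most $p_1$. $\blacksquare$

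**Proof of Proposition 1.**

**Step 1. The benchmark.** Here $G(z)=z$ on $[0,1]$, and decreasing cutoffs earn the myopic profit $\mathbb E[w_K(1-w_K)]$. Backward induction in the known-values game gives
$$w_3^*=\frac{w_2^*}{2},\qquad w_2^*=\frac{2-\delta}{4-3\delta}\,w_1^*<w_1^*.$$
Profit increases in the common scale of the three cutoffs while $w_1\le1/2$. So $w_1^*>1/2$.

Consider the cutoffs $(w_1,w_2^*,w_3^*)$, with $w_1$ slightly below $w_1^*$. Their profit exceeds the benchmark and varies strictly with $w_1$.

**Step 2. The extra signal.** Let $\psi$ be smooth on $[0,2w_3^*]$, zero near $0$, and nonzero at $2w_3^*$, with $\int\psi=\int v\psi=0$. Set $\psi=0$ above $2w_3^*$.

At date 1, values above $2w_1$ are told to purchase. The others wait, and receive the signal $+$ or $-$ with probabilities $(1\pm\epsilon\psi(v))/2$. Later play is myopic. Each waiting posterior has mean $w_1$, and has threshold $2z$ at every cutoff $z\in[w_3^*,w_1]$. So (P1) and (P2) hold.

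Let $G_\pm(z)$ be the mass of buyers with signal $\pm$ and pressed value below $z$, and let $H=G_++G_-$. Then $H(z)=z$ on $[w_3^*,w_1]$ and near $0$. By the implicit function theorem, $H$ is smooth on $[0,w_3^*]$, and it tends there to the identity in $C^3$ as $\epsilon\to0$.

Let $y_\pm(z)$ be the thresholds for the densities $f_\pm=(1\pm\epsilon\psi)/4$. Differentiation gives
$$G_\pm'=\frac{G_\pm}{y_\pm-z},\qquad G_\pm''=\frac{2G_\pm}{(y_\pm-z)^2}-\frac{G_\pm^2}{(y_\pm-z)^3f_\pm(y_\pm)}.$$
Hence $H'(w_3^*)=1$ and
$$H''(w_3^*-)=\frac2{w_3^*}\Big(1-\frac1{1-\epsilon^2\psi(2w_3^*)^2}\Big)<0.$$

**Step 3. The seller.** Fix a small $\epsilon$. After a date-2 cutoff $x$, the last-period problem is strictly concave. Its solution $z(x)$ satisfies $H(z)+zH'(z)=H(x)$. The date-2 price $(1-\delta)x+\delta z(x)$ is continuous and increasing in $x$. So at date 2 the seller chooses $x\le w_1$ to maximize
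$$J(x)=(1-\delta)\,x\,(w_1-H(x))+\delta\,z(x)\,\big(w_1-H(z(x))\big).$$

For $x\ge w_2^*$, this is the benchmark quadratic. It is decreasing there because $w_1<w_1^*$.

On $[0,w_2^*]$, the function $J$ is $C^1$ and piecewise $C^2$, with second derivative close to the benchmark's negative constant. It is therefore concave there. Moreover,
$$z'(w_2^*-)=\frac1{2+w_3^*H''(w_3^*-)}>\frac12.$$
At $w_1=w_1^*$ this gives
$$J'(w_2^*-)=\delta\,(w_1^*-2w_3^*)\big(z'(w_2^*-)-\tfrac12\big)>0,$$
and the sign persists for nearby $w_1$.

Thus $x=w_2^*$ is optimal, and (P3) holds with equality at dates 2 and 3. It holds at date 1 by Step 1. Lemma 4 completes the proof. $\blacksquare$

**Proof of sharpness in Theorem 4.**

**Step 1. The plan.** Let $T=\infty$ and
$$F=(1-\pi-\epsilon)\,U[0,\epsilon]+\pi\,U[1-\epsilon,1]+\epsilon\,U[0,1].$$
Limits are taken in the order $\delta\to1$, then $\epsilon\to0$, then $\pi\to0$. Put $z_1=\pi-\pi^2(1-2\pi)$ and $z_2=\pi^2$. Choose $N<N'$ with $\delta^N\to1/2$ and $\delta^{N'}\to\epsilon$.

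The cutoff is $z_1$ through date $N$, then $z_2$ through date $N'$, and then $w_{N'+j}=\delta^{j-1}\epsilon/2$. Learning is myopic, so (P1) and (P2) hold.

**Step 2. The seller.** Through date $N'+1$, the distribution $H_t$ is one of three fixed distributions with lowest value $0$. The plan's continuation profit stays bounded away from zero as $\delta\to1$. At later dates, $H_t$ is uniform on $[0,w_{t-1}]$, and the plan earns
$$w_{t-1}(1-\delta)\sum_{j\ge1}\delta^{2j-1}(1-\delta^j)=w_{t-1}\big(\tfrac16+o(1)\big).$$
Facts (E) and (C), with rescaling in the uniform case, give (P3). The equilibrium supplied by Lemma 4 is a threshold equilibrium.

**Step 3. The guarantee.** As $\epsilon\to0$, we have $G(z)\to(1-\pi)/(1-z)$ on $(0,\pi)$. So equilibrium profit tends to
$$\frac12\sum_{i=1,2}\frac{z_i(\pi-z_i)}{1-z_i}=\pi^3(1+O(\pi)).$$

Suppose instead that the buyer learns nothing until date $N+1$, and then learns $v$. Her discounted gain from purchasing at a date $t\le N$ is
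$$\mathbb P(t\le K\le N)(m-z_1)-\mathbb E[(Z-v)^+;K>N].$$
In the limit this is at most $\frac12\pi^2(1-2\pi)-\frac12\pi^2(1-\pi)<0$. She therefore waits, and profit tends to $\pi^3/2$. The ratio of the two profits tends to $1/2$. $\blacksquare$

### A.5 Proof of Theorem 2(b)

I construct a plan and apply Lemma 4. Write $\gamma=1-\delta$. Small constants $\eta$, $\xi$ and $b$ are chosen in that order, and then $\delta\to1$. All masses are unnormalized, and the initial measure $\mu_0$ is $F$ restricted to $[a,\overline v]$.

**Step 1. Accounting.** At date $t$, Nature divides a *pool* $\mu_{t-1}$ into three parts:

- buyers who get one common signal and are told to purchase;
- a part $\rho_t$, whose members learn $v$ and purchase at the first date $s\ge t$ with $w_s\le v$;
- the new pool $\mu_t$, whose members get one common signal and wait.

Conditions (P1) and (P2) are immediate for informed buyers. Define
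$$e_t=\int(v-w_t)\,d\mu_t,\qquad r_t=\gamma\sum_{s\ge t}\delta^{s-t}\int(w_s-v)^+d\rho_t.$$
By Lemma 1, $r_t$ is what the newly informed buyers gain relative to purchasing at $t$. Let $S_t$ be what $\mu_t$ gains by following the plan rather than purchasing at $t$. Since $p_t=\gamma w_t+\delta p_{t+1}$, we have $S_t=-\gamma e_t+\delta(r_{t+1}+S_{t+1})$. Hence
$$S_t=\sum_{s\ge t}\delta^{s-t}(\delta r_{s+1}-\gamma e_s).\tag{7}$$
The waiting part of (P1) is $S_t\ge0$.

For a measure $\mu$ with a density, let $G_\mu(z)$ be the mass with pressed value below $z$. This is the largest mass of a part of $\mu$ with mean at most $z$. Integrating $y-v$ over such a part gives
$$G_\mu(z)\le\frac{\int(y-v)^+d\mu}{y-z}\qquad(y>z).\tag{8}$$
Equality holds when the part of $\mu$ below $y$ has mean $z$.

Let $q_s^t$ be the mass of $\mu_{t-1}$ still present after date $s$. Condition (P2) is
$$\Gamma_t:=\gamma\sum_{s\ge t}\delta^{s-t}w_s\big(q_s^t-G_{\mu_{t-1}}(w_s)\big)\ge0.\tag{9}$$

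**Step 2. The cycles.** Choose $N$ with $\delta^{2N}\to1/2$. From date $2N+1$, time is divided into cycles $k=k_0,k_0+1,\dots$, where $k_0=\lceil\gamma^{-1/4}\rceil$. Each cycle has 50 dates, which I call days. Put
$$\epsilon_k=2^{-k},\qquad n_k=2^{-k(k-1)/2},\qquad h_k=b+6\epsilon_k.$$
Then $n_{k+1}=\epsilon_kn_k$ and $h_k-h_{k+1}=3\epsilon_k$. Within cycle $k$, write $\epsilon=\epsilon_k$. All estimates below are uniform in $k\ge k_0$. In particular, $\epsilon=o(\gamma)$.

The cutoff on day $j$ of cycle $k$ is
$$h_k-15\epsilon^2-j\epsilon^4\quad(j=1,2),\qquad h_k-2\epsilon-j\epsilon^4\quad(3\le j\le50).$$
These cutoffs decrease strictly to $b$.

At the start of cycle $k$, the pool consists of:

- *blocks* $l\ge k$, each uniform on $[h_l,h_l+\epsilon_l^4]$, with mass $4n_k$ for $l=k$ and $5n_l$ for $l>k$;
- a *reserve*, uniform on $[b/8,b/4]$, with mass $\epsilon_k^4n_k$.

Call this measure $\theta$ when $k=k_0$. On day 1 of the first cycle, the pool also contains values above $2b$, and these are told to purchase. Apart from this, each cycle runs as follows.

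- **Day 1.** The whole pool waits.
- **Day 2.** A random fifth of block $k+1$ learns its value. All but mass $1.05n_k$ of block $k$ is told to purchase. So is a random part of the reserve, which leaves mass $\epsilon_{k+1}^4n_{k+1}$.
- **Days 3–49.** Nature sends the myopic signal.
- **Day 50.** The rest of block $k$ is told to purchase.

On days 3–49, block $k+1$ has mass $4n_{k+1}$ and lies about $\epsilon$ below the cutoff. Block $k$ lies about $2\epsilon$ above it. So the myopic threshold falls inside block $k$, and the pool has mass $(6+o(1))n_{k+1}$.

Finally, each day $j$ of each cycle $k$ has a *scheduled group*, whose members learn their values at date 1. If that day's cutoff is $w$, the group is uniform on $(w,w+\epsilon^4)$ and has mass $n_{k-2}\,\epsilon_{k-2}^{(j-1)/50}$. It purchases on exactly that day.

The measure $\theta$ and the scheduled groups lie in $[b/8,2b)$, and their total density tends uniformly to zero. Since $f$ is bounded below there, they can all be drawn from $\mu_0$.

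**Step 3. The buyer and Nature in the cycles.** In units of $\epsilon^2n_k$, and up to $o(1)$, the terms of (7) are as follows.

| Day | $e_t$ | $r_{t+1}/\gamma$ | $(\delta r_{t+1}-\gamma e_t)/\gamma$ |
|---|---|---|---|
| 1 | $60-15$ | $3+48$ | $6$ |
| 2 | $15.75-12$ | $0$ | $-3.75$ |
| 3–49 | $0$ | $0$ | $0$ |
| 50 | $-4$ | $0$ | $4$ |

Later blocks, the reserve and the interval widths contribute $O(\epsilon^3n_k)$. Every tail sum of the last column is positive. Hence $S_t\ge0$ throughout the cycles, and
$$S_{2N+1}\ge5\gamma\,\epsilon_{k_0}^2n_{k_0}.\tag{10}$$

The only purchase signal that contains values below the cutoff is the one on day 2. Block $k$ contributes more than $44\epsilon^2n_k$ to its integral of $v-w_t$, while the reserve contributes $-O(\epsilon^4n_k)$. So (P1) holds.

For (P2), first let $t$ be day 1 or 2. Apply (8) with $y=h_k$. It bounds $G_{\mu_{t-1}}(w_s)$ by $(1+o(1))n_k$ on days 1 and 2, and by $O(\epsilon n_k)$ at all later dates. The plan retains at least $1.05n_k$ on both days. Therefore
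$$\Gamma_t\ge\gamma b\,(0.05-o(1))\,n_k-O(\epsilon n_k)>0.$$

Now let $t$ be one of days 3–50. The differences $q_s^t-G_{\mu_{t-1}}(w_s)$ vanish through day 49. On day 50 the difference is $-(2+o(1))n_{k+1}$. By (8) with $y=h_{k+1}$, it is at least $(3-o(1))n_{k+1}$ on day 1 of the next cycle, nonnegative on day 2, and at least $-O(\epsilon n_{k+1})$ afterwards. Therefore
$$\Gamma_t\ge\gamma b\,(1-o(1))\,n_{k+1}-O(\epsilon n_{k+1})>0.$$

**Step 4. The opening phase.** Since threshold-ratio monotonicity fails, there are $0<z_2<z_1<m$ with $c_2:=c(z_2)<c_1:=c(z_1)$. The cutoff is $z_1$ at dates $1,\dots,N$ and $z_2$ at dates $N+1,\dots,2N$.

Let $\rho$ be $F$ conditioned on $[z_2/3,z_2/2]$, with mean $v_0$, and require $2b<z_2/3$. Define
$$\bar c=\frac{5(z_1-v_0)c_1+(z_2-v_0)c_2}{5(z_1-v_0)+(z_2-v_0)}<c_1.$$
Choose $\eta>0$ with $c_1-2\eta-(1+\eta)(\bar c+\eta)\ge\eta$. Set
$$\hat r_t=\gamma\min\big\{\xi,\ (1+\eta)^{N+1-t}\epsilon_{k_0}^2n_{k_0}\big\}\qquad(2\le t\le N+1).$$
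Because $k_0^2=o(N)$, we have $\hat r_t=\gamma\xi$ for $t\le N/2+1$.

At each date $2\le t\le N$, Nature informs $\rho_t=\ell_t\rho$, where $\ell_t$ is chosen so that $r_t=\hat r_t$. Explicitly,
$$r_t=\ell_t\big[\alpha_t(z_1-v_0)+\beta_t(z_2-v_0)\big],$$
with $\alpha_t=1-\delta^{N+1-t}\le1$ and $\beta_t=\delta^{N+1-t}(1-\delta^N)\ge1/5$. For $1\le t\le N$, define
$$\phi_t=F|_{[2b,\overline v]}+\theta-(\ell_2+\dots+\ell_t)\rho,\qquad x_t=\frac{(c_1-\eta)\,\delta\,\hat r_{t+1}}{\gamma z_1}.$$

For $1\le t\le N$, the pool $\mu_t$ is the lowest part of $\phi_t$ with mass $G_{\phi_t}(z_1)+x_t$. For $N<t\le2N$, it is the lowest part of $\phi_N$ with mass $G_{\phi_N}(z_2)$. Every other uninformed buyer is told to purchase. The pools are nested, because $x_t$ is nonincreasing and $G_{\phi_t}(z_1)+\ell_t\le G_{\phi_{t-1}}(z_1)$.

Both $\sum_t\ell_t$ and $\max_tx_t$ are $O(\xi)$. For small $\xi$ and $b$, and $\delta$ near $1$, each $\phi_t$ is thus a positive measure close to $F$ in total variation. Its myopic threshold at $z_i$ is then close to $y(z_i)$, and so is the top of the pool at cutoff $z_i$. We may assume that each such threshold $y$ satisfies
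$$\Big|\frac{z_i}{y-z_i}-c_i\Big|\le\eta.\tag{11}$$

**Step 5. The buyer in the opening phase.** For $t\le N$, (11) gives $\gamma e_t\le\delta\hat r_{t+1}$. For $N<t\le2N$, we have $e_t=r_{t+1}=0$. By (10), $S_{N+1}=\delta^NS_{2N+1}\ge\hat r_{N+1}$. The recursion for $S_t$ now gives $S_t\ge0$ at every date.

The purchase signal at date 1 includes the unused values below $2b$, whose mass is at most $F(2b)$. It also includes a mass close to $1-G(z_1)>0$ of values bounded away from $z_1$ from above. Its mean therefore exceeds $z_1$ when $b$ is small. Later purchase signals in this phase contain only values above the cutoff. So (P1) holds.

**Step 6. Nature in the opening phase.** Play is myopic at dates $N<t\le2N$, so $\Gamma_t=\delta^{2N+1-t}\Gamma_{2N+1}\ge0$ at those dates.

Let $2\le t\le N$. Apply (8) to $\phi_{t-1}$ at the myopic threshold of $\phi_t$. With (11), this gives
$$z_i\big[G_{\phi_{t-1}}(z_i)-G_{\phi_t}(z_i)-\ell_t\big]\le(c_i+\eta)\,\ell_t\,(z_i-v_0).$$
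Note that $G_{\mu_t}(z_i)=G_{\phi_t}(z_i)$. At the cutoffs of the cycles, $G_{\mu_{t-1}}$ and $G_{\mu_t}$ both equal $G_\theta$, because the mean of $\theta$ exceeds those cutoffs. Substituting in (9) and using $\beta_t\geq\alpha_t/5$ gives
$$\Gamma_t-\delta\Gamma_{t+1}\ \ge\ \gamma z_1x_t-(\bar c+\eta)\hat r_t\ \ge\ \eta\,\hat r_{t+1}.$$
The last inequality uses $\hat r_t\le(1+\eta)\hat r_{t+1}$ and the choice of $\eta$. Hence $\Gamma_t\ge0$. Summing over $t\le N/2$ gives
$$\delta\Gamma_2\ge\eta\xi\,\big(1-2^{-1/4}-o(1)\big)\ge\eta\xi/7.$$

At date 1,
$$\Gamma_1\ge\delta\Gamma_2-\max_i z_i\big[G_F(z_i)-G_{\phi_1}(z_i)\big]^+-2b.$$
By (8), the middle term is $O(F(2b))$. So $\Gamma_1>0$ for small $b$, and (P2) holds.

**Step 7. The seller.** All prices exceed $b$. At any date $t\le2N+1$, all but a vanishing fraction of the remaining buyers purchase by date $2N+1$. Continuation profit per buyer is thus at least $b/2-o(1)$.

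At date 1, facts (E) and (C) give a known-values equilibrium with profit $a+o(1)\le b/8+o(1)$.

At dates $2,\dots,2N+1$, the distribution $H_t$ lies in $[b/8,\overline v]$. The reserve gives $H_t(b/4)\ge\epsilon_{k_0}^4n_{k_0}$. Lemma 5 applies with $n=O(k_0^2)=o(1/\gamma)$, and it bounds stationary profit by $b/4+o(1)$.

Now take a later date, in cycle $k$. That day's scheduled group has mass at least $n_{k-1}$. Later groups shrink by a factor of at most $(4\epsilon)^{1/50}$ per day, and all other remaining buyers have total mass at most $6n_k$. So the plan earns at least
$$b-O(\epsilon^{1/50})$$
per buyer.

At this date $H_t$ lies in $[b/8,\,b+7\epsilon]$. The total remaining mass is at most $2n_{k-2}$, so the reserve gives $H_t(b/4)\ge\epsilon^8$. Lemma 5 applies with $n\le8k\log2/\log(17/16)<100k$. Once $\delta^{100}\ge2^{-1/100}$, stationary profit is at most
$$b+7\epsilon-\tfrac34\,b\,\epsilon^{1/100}.$$
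This is below the plan's profit when $k_0$ is large. So (P3) holds at every date.

**Step 8. Conclusion.** By Lemma 4, the plan is an equilibrium outcome. By Step 7, its profit is at least $b/3$. It is not myopic, because $\Gamma_1>0$.

Nor is it safe. Keep the prices and the rest of the plan, but reveal the value of each buyer below $2b$ who was told to purchase at date 1. These buyers have positive mass, and they now purchase later at lower prices, or never. No other buyer's decision changes, so profit strictly falls. $\blacksquare$
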